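# Accelerating waves, integrable cases and multisoliton solutions of the nonlinear Schrödinger equation with arbitrary dispersion and potential

Claude

*Autonomous unpublished manuscript*

We study the Schrödinger equation $iu_t+[f(|u|)u]_{xx}+g(|u|)u=0$ with two arbitrary functions. In the closed-form solutions found by Polyanin and Kudryashov, the amplitude is constant along parallel straight lines of the $(x,t)$ plane. Here this restriction is removed. Solutions whose amplitude profile moves by an arbitrary law are classified, and for every dispersion $f$ we obtain accelerating waves in quadratures for a four-parameter family of potentials. All dispersive equations of the class that satisfy the asymptotic integrability condition are then determined. They form exactly two families, and each has a Lax pair. The first contains the cubic and Wadati–Konno–Ichikawa equations. The second has $f=|u|^{-4/3}$ and $g=a|u|^{2/3}+b|u|^{-4/3}+c$. For all $a,b,c$ and every $N$, we construct its globally smooth $N$-soliton solutions in elementary functions.

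*Keywords:* nonlinear Schrödinger equations, nonlinear dispersion, solutions in quadratures, accelerating waves, Lax pairs, multisoliton solutions

## 1. Introduction

### 1.1. Schrödinger equations with nonlinear dispersion

1°. The cubic Schrödinger equation [1] and the Wadati–Konno–Ichikawa (WKI) equation [2],
$$iu_t+u_{xx}+k|u|^2u=0,\qquad iu_t+\bigl[(1+|u|^2)^{-1/2}u\bigr]_{xx}=0,$$
are solvable by inverse scattering. Both belong to the class
$$iu_t+[f(|u|)u]_{xx}+g(|u|)u=0,\tag{1}$$
where the real functions $f$ and $g$ describe the dispersion and the potential.

2°. Polyanin and Kudryashov [3] began the study of Eq. (1) with both functions arbitrary (see also [4]). They obtained solutions in quadratures under the constraints
$$|u|=\mathrm{const},\qquad |u|=r(t),\qquad |u|=r(x),\qquad |u|=r(x-\lambda t).\tag{2}$$
Polyanin [5] extended the approach to two spatial variables. The constraints (2) exclude accelerating pulses and collisions of pulses. To our knowledge, the integrable members of class (1) have not been determined either.

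3°. This paper goes beyond (2) in three ways.

- Section 3 solves the constraint $|u|=r(x-X(t))$ with an unknown law of motion $X(t)$. This gives new solutions with arbitrary $f$, and shows when the moving profiles of [3] are the only ones.
- Section 4 finds all integrable equations (1), in the sense specified below, together with their Lax pairs.
- Section 5 gives closed-form solutions with arbitrarily many free constants for the second integrable family.

### 1.2. Exact solutions and integrability (terminology)

As in [3], a closed-form solution is one given by elementary functions and quadratures, possibly in implicit or parametric form.

Our criterion of integrability is a formal-series version of the *asymptotic integrability* condition of Kamchatnov and Shaykin [6, 7], who showed that for $f=1$ it distinguishes the cubic equation. It is what remains of the Chen–Lee–Liu test [8] when derivatives of the background are dropped. The definition is given in Section 4.1. In class (1) this weak condition turns out to imply the existence of a Lax pair.

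Integrable systems of Schrödinger type with constant leading coefficients were classified by Mikhailov, Shabat and Yamilov [9]. Changes of the spatial variable relate our two families to systems of that kind (Remarks 2 and 4). Our proofs do not use their classification.

## 2. Transformation to a system of real PDEs

Let $f$ and $g$ be smooth on an interval $I\subset(0,\infty)$, with $f\ne0$. We consider smooth solutions with $|u|\in I$ and put
$$u=re^{i\varphi},\qquad v=\varphi_x,\qquad h=rf(r),\qquad H=\int h\,dr.$$
A prime denotes the derivative of a function of one variable. Separating real and imaginary parts in (1) gives [3]
$$H_t+(h^2v)_x=0,\qquad \varphi_t+fv^2=\frac{h_{xx}}r+g.\tag{3}$$
Hence
$$r_t+2h_xv+hv_x=0,\qquad v_t+(fv^2-g)_x=\Bigl(\frac{h_{xx}}r\Bigr)_x.\tag{4}$$
Conversely, a solution of (4) determines $\varphi$ through (3) up to a constant.

## 3. Solutions whose amplitude profile moves by an arbitrary law

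### 3.1. Reduction to a functional differential equation

Let $r=r(z)$, where $z=x-X(t)$, the variables $z,t$ range over intervals, and $r_z\neq0$. Put $p=X'(t)$. The first equation (3) integrates to
$$v=\frac{p(t)H+q(t)}{h^2}.$$
The second equation (4) then becomes
$$p'H+q'+h^2r_zQ_r=h^2S_z,\qquad S(z)=\frac{h_{zz}}r+g.\tag{5}$$
Here $Q=fv^2-pv$ is a quadratic form in $p$ and $q$:
$$Q=p^2Q_1+pq\,Q_2+q^2Q_3,\qquad Q_1=\frac{H^2}{rh^3}-\frac H{h^2},\quad Q_2=\frac{2H}{rh^3}-\frac1{h^2},\quad Q_3=\frac1{rh^3}.$$

We call $f$ *exceptional* if the six functions $Q_j'$, $HQ_j'$ are linearly dependent on some interval. Their Wronskian then vanishes there, which is an ODE for $H$. Power laws are exceptional.

This ODE is not an identity. For $h=H=e^r$, the six functions are rational multiples of $e^{-3r},e^{-2r},e^{-2r},e^{-r},e^{-r},1$, and the factors multiplying equal exponentials are not proportional.

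### 3.2. Classification of the solutions

There are three possibilities for the plane curve $(p(t),q(t))$.

1°. *The curve is a point.* Then $X$ is linear in $t$, and (5) reduces to the autonomous ODE $S-Q=\mathrm{const}$. This ODE was solved in quadratures in [3].

2°. *The curve is not a point and lies on a line through the origin.* Write $(p,q)=s(t)(p_0,q_0)$ and put
$$v_0(r)=\frac{p_0H+q_0}{h^2},\qquad Q_0(r)=fv_0^2-p_0v_0.$$
Equation (5) reads $s'v_0+s^2(Q_0)_z=S_z$. Evaluating it at a point where $v_0\ne0$ gives $s'=C_1-C_0s^2$ with constants $C_0,C_1$. Since $s^2$ is not constant, the equation splits:
$$(Q_0)_z=C_0v_0,\qquad S_z=C_1v_0.\tag{6}$$

2.1. If $C_0\neq0$, we rescale $s$ and $(p_0,q_0)$ so that $C_0=1$. Then $s=T'/T$, where $T''=C_1T$. Relations (6) give $r_z=R(r)$ with $R=v_0/Q_0'$, and $S=C_1Q_0+C_2$. The potential is therefore
$$g=C_1Q_0+C_2-\frac Rr\,(Rh')',\qquad R=\frac{v_0}{Q_0'}.\tag{7}$$
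Recovering the phase from (3), we obtain
$$u=r\exp\Bigl\{i\Bigl[\frac{T'(t)}{T(t)}\,Q_0(r)+C_2t+C_3\Bigr]\Bigr\},\qquad \int\frac{dr}{R(r)}=x-p_0\ln|T(t)|,\qquad T''=C_1T.\tag{8}$$

Conversely, take any $f$ and any constants $p_0,q_0,C_1,C_2$. Then (8) solves Eq. (1) with potential (7) wherever $Tv_0Q_0'\neq0$.

Such solutions with $p_0\ne0$ exist for every $f$. Otherwise all three $Q_j$ would be constant. This contradicts the identity $Q_1-HQ_2+H^2Q_3=0$, because $Q_3\ne0$ and $H$ is not constant.

For $p_0=0$ the profile is at rest, and we recover Item 2.1 in Section 3.2 of [3]. For $p_0\ne0$ it moves by laws such as $p_0\ln t$, $p_0\ln\cosh t$ or $p_0\ln\cos t$.

2.2. If $C_0=0$, then $Q_0$ is constant, so $f$ is exceptional. The acceleration is constant, $g$ is arbitrary, and $r(z)$ is any solution of $S_z=C_1v_0$.

3°. *The curve lies on no line through the origin.* Evaluating (5) at two values of $z$ and solving for $p',q'$, we find
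$$p'=B_1-A_1(p,q),\qquad q'=B_2-A_2(p,q),\tag{9}$$
with constants $B_j$ and quadratic forms $A_j$. In particular, the curve is analytic.

By (5), for each $z$ the quadratic form $h^2r_zQ_r-A_1H-A_2$ is constant along the curve. If two of these forms were linearly independent, a nonzero combination of them would vanish on the curve. The curve would then lie in at most two lines through the origin, and by analyticity in one. Hence all these forms are multiples of a single form $K$, which takes a constant value $K_0$ on the curve:
$$h^2r_zQ_r=A_1H+A_2+\chi(z)K,\qquad h^2S_z=B_1H+B_2+K_0\chi(z).\tag{10}$$
Conversely, (9), (10) and $K(p,q)=K_0$ imply (5).

Quadratic forms in $p,q$ make up a three-dimensional space, so there are two independent linear functionals $l_1,l_2$ that vanish on $K$. By (10), $h^2r_z\,l_j(Q_r)=\alpha_jH+\beta_j$ with constants $\alpha_j,\beta_j$. If $\alpha_1=\beta_1=0$, then $l_1(Q_r)=0$. Otherwise
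$$(\alpha_2H+\beta_2)\,l_1(Q_r)=(\alpha_1H+\beta_1)\,l_2(Q_r).$$
Either way there is a nontrivial linear relation among the $Q_j'$ and $HQ_j'$, so $f$ is exceptional.

We have proved the following.

> *For arbitrary $f$ and $g$, Items 1°–3° describe all solutions with $|u|=r(x-X(t))$, $r_z\ne0$. If $f$ is not exceptional, each such solution is either a uniformly moving wave from [3] or is given by (8). In the latter case $g$ has the form (7) on the range of $|u|$.*

*Example 1.* Take $f=1$, $H=r^2/2$, $p_0=\frac12$, $q_0=-\frac14$, $C_1=C_2=0$ and $T=t$. Then $Q_0=(r^{-4}-1)/16$ and $R=r^3(1-r^2)$. Thus the equation
$$iu_t+u_{xx}-|u|^4(1-|u|^2)(3-5|u|^2)u=0$$
has the solution
$$u=r\exp\frac{i(r^{-4}-1)}{16t},\qquad \ln\frac{r^2}{1-r^2}-\frac1{r^2}=2x-\ln t.$$
It is smooth for all $x$ and $t>0$. Its amplitude is a front of fixed shape that joins $0$ to $1$ and travels along $x=\frac12\ln t$.

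## 4. Integrable equations with nonlinear dispersion

### 4.1. The integrability condition and the complete list

In this section we assume $fh'\neq0$ on $I$. Perturbations of a constant state $(r,v)$ of system (4), proportional to $e^{i(kx-\omega t)}$, obey the dispersion relation
$$(\omega-2h'vk)(\omega-2fvk)=h(f'v^2-g')k^2+fh'k^4.\tag{11}$$
Slowly varying states obey the long-wave system
$$r_t+2h_xv+hv_x=0,\qquad v_t+(fv^2-g)_x=0.\tag{12}$$

We call Eq. (1) *asymptotically integrable* if there are formal series
$$k=\sum_{j\ge-1}k_j(r,v)\lambda^{-j},\qquad \omega=\sum_{j\ge-2}\omega_j(r,v)\lambda^{-j},\qquad k_{-1}\neq0,$$
with smooth complex coefficients on $I\times\mathbb R$, such that (11) holds and $k_t+\omega_x=0$ by virtue of (12).

> *Equation (1) is asymptotically integrable if and only if one of the following holds, with real constants:*
> $$f^{-2}=A+Br^2,\qquad g'=arf^3\qquad(A\ne0),\tag{I}$$
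> $$f=Cr^{-4/3},\qquad g=ar^{2/3}+br^{-4/3}+c\qquad(C\neq0).\tag{II}$$
> *Every equation of either family has a Lax pair.*

Necessity is proved in the Appendix. Sufficiency and the Lax pairs are established below, where we write $w=fu$.

*Remark 1.* If $h'\equiv0$, that is, $f=C/r$, the equation has no dispersion. System (4) then coincides with (12), and the hodograph transformation linearizes it for every $g$.

### 4.2. The first family

In case (I) we have $f'=-Brf^3$ and $h'=Af^3$. Consequently,
$$g'-\lambda^2f'=\Lambda rh',\qquad \Lambda=(B\lambda^2+a)/A.\tag{13}$$

1°. *Lax pair.* Put
$$U=\begin{pmatrix}\frac i2\lambda&u\\-\frac\Lambda4\bar u&-\frac i2\lambda\end{pmatrix},\qquad V=\begin{pmatrix}\frac i2(g-\lambda^2f)&iw_x-\lambda w\\ \frac\Lambda4(i\bar w_x+\lambda\bar w)&-\frac i2(g-\lambda^2f)\end{pmatrix}.$$
The diagonal entries of $U_t-V_x+[U,V]$ are $\pm\frac i2[\Lambda rh_x-(g-\lambda^2f)_x]$, and they vanish by (13). The upper right entry is $u_t-iw_{xx}-igu$. The lower left entry is its complex conjugate multiplied by $-\Lambda/4$. Thus the zero-curvature equation is Eq. (1).

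2°. *Asymptotic integrability.* Put $e=\lambda-v$, $m=f(\lambda+v)$, and
$$k=\sqrt{e^2+\Lambda r^2},\qquad \omega=mk.$$
Since $k^2=\lambda^2/(Af^2)+O(\lambda)$, these functions have expansions of the required form. By (13), both sides of (11) equal $fe(m-2h'v)k^2$. From (12) and (13),
$$e_t+(me)_x=-\Lambda rh_x,\qquad r_t+(mr)_x=eh_x.$$
Multiplying these by $e$ and $\Lambda r$ and adding, we obtain $k_t+(mk)_x=0$.

*Remark 2.* For $B=0$, family (I) is the cubic equation. For $B\neq0$, it is the WKI equation with the added potential $c-(a/B)f$. When $A=B=1$, the substitution $f=\cos\vartheta$, $dy=f^{-1}dx-h^2v\,dt$ leads to the uniaxial Landau–Lifshitz equation. The link for $a=0$ goes back to Ishimori [10].

### 4.3. The second family

Rescaling $t$, we set $C=1$ and obtain
$$iu_t+\bigl(|u|^{-4/3}u\bigr)_{xx}+\bigl(a|u|^{2/3}+b|u|^{-4/3}+c\bigr)u=0.\tag{14}$$
Here $r=h^{-3}$ and $f=h^4$, so that
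$$f_x=\frac{4h_x}r=\frac{2w_x}u+\frac{2\bar w_x}{\bar u},\qquad (r^{2/3})_x=-\frac12r^2f_x.\tag{15}$$

1°. *Lax pair.* Let $\partial=\partial/\partial x$, and let products denote composition of operators. Put
$$\mathcal S=\partial^2+b,\qquad \mathcal P=u^{-1}\partial\,\bar u^{-1},\qquad L=\mathcal P\mathcal S-\frac a2\,\partial,\qquad M=-if\mathcal S.$$
Then
$$L_t-[M,L]=\Bigl\{\mathcal P_t+i\Bigl(f\mathcal S\mathcal P-\mathcal P\mathcal Sf+\frac a2f_x\Bigr)\Bigr\}\mathcal S.$$
We multiply the operator in braces by $u$ on the left and by $\bar u$ on the right, and use
$$u\mathcal P_t\bar u=-\frac{u_t}u\,\partial-\partial\,\frac{\bar u_t}{\bar u},$$
$$w\mathcal Su^{-1}\partial-\partial\,\bar u^{-1}\mathcal S\bar w=\Delta\,\partial^2+\Delta_x\partial+\frac{w_{xx}+bw}u\,\partial-\partial\,\frac{\bar w_{xx}+b\bar w}{\bar u}.$$
Here $\Delta=f_x-2w_x/u-2\bar w_x/\bar u$, which vanishes by (15). With the second relation (15), this yields
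$$L_t-[M,L]=iu^{-1}(\mathcal E\partial-\partial\bar{\mathcal E})\bar u^{-1}\mathcal S,\qquad \mathcal E=\frac{iu_t+w_{xx}+gu}u.$$
Thus (14) implies $L_t=[M,L]$. Conversely, the Lax equation forces $\mathcal E$ to be a real function of $t$ alone. A time-dependent phase factor removes this function and does not change $L$ or $M$.

2°. *Asymptotic integrability.* Put
$$F=r^{-2}(\kappa+v)(\kappa^2-b)+\frac a2\kappa,\qquad \Omega=f(\kappa^2-b).$$
Differentiating at fixed $\kappa$ and using (15), we find
$$F_t-\Omega_\kappa F_x+F_\kappa\Omega_x=\frac{\kappa^2-b}{r^2}\Bigl[v_t+(fv^2-g)_x-\frac{2(\kappa+v)}r(r_t+2h_xv+hv_x)\Bigr].$$
Hence, by virtue of (12), each root of the cubic equation $F=\lambda^3$ satisfies $\kappa_t=[f(\kappa^2-b)]_x$. The roots have expansions $\kappa_j=e^{2\pi ij/3}r^{2/3}\lambda+\cdots$. Therefore
$$k=\kappa_1-\kappa_2,\qquad \omega=-fmk,\qquad m=\kappa_1+\kappa_2$$
satisfy $k_t+\omega_x=0$. Vieta's formulas give $k^2=-3m^2-4mv+4b-2ar^2$, which is exactly (11) for Eq. (14).

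*Remark 3.* For $a=0$, the equation $L\Psi=\lambda\Psi$ is a scalar form of the Geng–Xue spectral problem [11]. That case is thus a complex reduction of a positive flow of their hierarchy. The exponent $-4/3$ also occurs in Item 2.2 of Section 3.2 of [3], where it is not connected with integrability.

## 5. Multisoliton solutions in elementary functions

### 5.1. Formulas for the solutions

Fix $r_0>0$ and a real number $k_0$, and put
$$n_0=r_0^{-2/3},\qquad \varepsilon=n_0\sqrt b,\qquad k_\pm=k_0\pm\varepsilon,\qquad \beta=3k_0^2+\varepsilon^2-\frac a{2n_0}.$$
The number $\varepsilon$ is real or imaginary. Choose real $y_1,\dots,y_N$ and distinct real $\xi_1,\dots,\xi_N$ such that
$$3\xi_j^2>\beta,\qquad \xi_j<k_0-|\operatorname{Re}\varepsilon|.\tag{16}$$
All sufficiently negative $\xi_j$ qualify. Define
$$\eta_j=\sqrt{3\xi_j^2-\beta},\qquad \kappa_j=\xi_j+i\eta_j,\qquad \zeta_j=2\eta_j(y+2\xi_jt-y_j),$$
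$$\theta_j^\pm=\arctan\frac{\eta_j}{k_\pm-\xi_j},\qquad \sigma_j=\theta_j^++\theta_j^-,\qquad \gamma_j=\theta_j^+-\theta_j^-,$$
using the principal branch of the arctangent. For a vector $\alpha=(\alpha_1,\dots,\alpha_N)$, let
$$\tau[\alpha]=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}e^{\zeta_j+i\alpha_j}\prod_{\substack{j<l\\ j,l\in J}}A_{jl},\qquad A_{jl}=\Bigl|\frac{\kappa_j-\kappa_l}{\kappa_j-\bar\kappa_l}\Bigr|^2.$$

> *For all real $a,b,c$ and every $N$, the parametric formulas*
> $$\begin{aligned}u&=r_0\,\frac{(\tau[\gamma]\,\tau[-\gamma])^{3/2}}{\tau[-\sigma]^3}\,\exp\bigl\{i\bigl[3k_0y+(3k_0^2+3\varepsilon^2+c-2\beta)t\bigr]\bigr\},\\ x&=n_0(y+2k_0t)+\frac1{2i\sqrt b}\ln\frac{\tau[\gamma]}{\tau[-\gamma]}\end{aligned}\tag{17}$$
> *define a single-valued, smooth, nowhere vanishing solution of Eq. (14) on the whole $(x,t)$ plane. It contains the $2N+2$ constants $r_0,k_0,\xi_j,y_j$, and $|u|\to r_0$ as $x\to\pm\infty$.*

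The logarithm is the continuous branch that tends to zero as $y\to-\infty$. For $b=0$ we have $\gamma=0$, and the second formula is replaced by its limit
$$x=n_0\Bigl(y+2k_0t-\sum_j\frac{2\eta_j}{|k_0-\kappa_j|^2}\,\frac{\partial\ln\tau[0]}{\partial\zeta_j}\Bigr).$$

### 5.2. Derivation of the formulas

In Items 1°–4° we assume $b\neq0$.

1°. *The functions $\tau$ do not vanish.* By (16), the arguments of the arctangents lie in the right half-plane, so $0<\operatorname{Re}\theta_j^\pm<\pi/2$. The numbers $\theta_j^\pm$ are real for $b>0$ and complex conjugate for $b<0$. Hence $\sigma_j\in(0,\pi)$, while $\gamma_j$ either lies in $(-\pi/2,\pi/2)$ or is imaginary.

Cauchy's determinant formula gives
$$\tau[\alpha]=\det\bigl(1+\operatorname{diag}(e^{i\alpha_j})\,\mathcal G\bigr),\qquad \mathcal G_{jl}=\frac{2i\sqrt{\eta_j\eta_l}}{\kappa_j-\bar\kappa_l}\,e^{(\zeta_j+\zeta_l)/2}.$$
The matrix $\mathcal G$ is a positive definite Gram matrix, since $i/(\kappa_j-\bar\kappa_l)=\int_0^\infty e^{i(\kappa_j-\bar\kappa_l)s}ds$.

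If $\tau[\alpha]=0$, then $\sum_je^{-i\alpha_j}|z_j|^2+z^*\mathcal Gz=0$ for some vector $z\neq0$. For $\alpha=\pm\sigma$ the left side has nonzero imaginary part, and for $\alpha=\pm\gamma$ it has positive real part. So none of these four functions vanishes.

Moreover, $\tau[\gamma]$ and $\tau[-\gamma]$ are complex conjugate for $b>0$ and both positive for $b<0$. In either case their product is positive and $x$ in (17) is real.

2°. *Auxiliary linear equations.* We use the Darboux–Crum theorem [12] in the following form, with Wronskians taken in $y$. Let $\phi=(\phi_1,\dots,\phi_N)$ and $\psi$ be solutions of $i\psi_t=\psi_{yy}$ that are also eigenfunctions of $\partial_y^3+\beta\partial_y$. Let $\lambda$ be the eigenvalue of $\psi$, and suppose $\operatorname{Wr}(\phi)\ne0$. Then $\Phi=\operatorname{Wr}(\phi,\psi)/\operatorname{Wr}(\phi)$ satisfies
$$i\Phi_t=\Phi_{yy}+W\Phi,\qquad \Phi_{yyy}+\bigl(\tfrac32W+\beta\bigr)\Phi_y+W_1\Phi=\lambda\Phi,\tag{18}$$
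where $W=2[\ln\operatorname{Wr}(\phi)]_{yy}$ and $W_1$ do not depend on $\psi$. For two such functions, Jacobi's identity gives
$$\operatorname{Wr}(\Phi_1,\Phi_2)=\operatorname{Wr}(\phi,\psi_1,\psi_2)/\operatorname{Wr}(\phi).$$

The exponential $E(k)=e^{i(ky+k^2t)}$ has eigenvalue $\lambda(k)=-i(k^3-\beta k)$. The definition of $\eta_j$ ensures $\lambda(\kappa_j)=\lambda(\bar\kappa_j)$, so we may take $\phi_j=E(\kappa_j)+c_jE(\bar\kappa_j)$. We choose
$$c_j=e^{-2\eta_jy_j-i\sigma_j}\prod_{l\ne j}\frac{\kappa_l-\kappa_j}{\kappa_l-\bar\kappa_j}.$$
Expansion in Vandermonde determinants gives $\operatorname{Wr}(\phi)=\operatorname{Wr}(E(\kappa_1),\dots,E(\kappa_N))\,\tau[-\sigma]$.

Appending $E(k_\pm)$ to the Wronskian produces the overall factor $E(k_\pm)\prod_ji(k_\pm-\kappa_j)$. It also multiplies each $e^{\zeta_j}$ by $(k_\pm-\bar\kappa_j)/(k_\pm-\kappa_j)=e^{2i\theta_j^\pm}$. Therefore
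$$\Phi_\pm=r_0^{1/3}E(k_\pm)\,\frac{\tau[\pm\gamma]}{\tau[-\sigma]}$$
solve (18) with $\lambda=\lambda(k_\pm)$, and Jacobi's identity gives
$$\Bigl(\ln\frac{\Phi_+}{\Phi_-}\Bigr)_y=2i\varepsilon\,\frac{\tau[\sigma]\,\tau[-\sigma]}{\tau[\gamma]\,\tau[-\gamma]}.\tag{19}$$

3°. *The change of variable.* The constant $c$ only contributes a factor $e^{ict}$, so we may assume $c=2\beta$. Formulas (17) then say that
$$\Phi_\pm=e^{\chi\pm i\sqrt b\,x},\qquad \chi=\tfrac13\ln u=-\ln h+\tfrac i3\varphi.\tag{20}$$
By (19),
$$x_y=n_0\,\frac{|\tau[\sigma]|^2}{\tau[\gamma]\,\tau[-\gamma]}=|u|^{-2/3}=h^2.\tag{21}$$
This function is positive and tends to $n_0$ as $y\to\pm\infty$. Hence $(y,t)\mapsto(x,t)$ is a diffeomorphism of the plane, and $|u|\to r_0$ as $x\to\pm\infty$.

4°. *Verification of system (3).* In this item, $t$-derivatives are taken at fixed $y$. We substitute (20) into the first equation (18), divide by $\Phi_\pm$, and take the difference and the sum of the two results:
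$$ix_t=x_{yy}+2\chi_yx_y,\qquad W=i\chi_t-\chi_{yy}-\chi_y^2+bh^4.$$
With (21), the first relation gives $x_t=\frac23h^2\varphi_y$. Thus $dy=h^{-2}dx-\frac23h^2v\,dt$. This form is closed, which is the first equation (3), because $H=\frac32h^{-2}$.

For the second equation (18), the same difference, divided by $2i\sqrt b\,h^2$, is
$$\frac{(h^2)_{yy}+3\chi_y(h^2)_y}{h^2}+3(\chi_{yy}+\chi_y^2)-bh^4+\frac32W+\beta=\frac{\lambda(k_+)-\lambda(k_-)}{2i\sqrt b\,h^2}=-\frac a{2h^2}.$$
The last equality follows from the definition of $\beta$. Eliminating $W$ and taking the real part, we obtain
$$\varphi_t+\frac13\varphi_y^2=\frac{h_{yy}}h-\frac{2h_y^2}{h^2}+ah^{-2}+bh^4+2\beta.\tag{22}$$
Now $\partial_x=h^{-2}\partial_y$, and the $t$-derivative at fixed $x$ is $\partial_t-\frac23\varphi_y\partial_y$. So $fv^2=\varphi_y^2$ and $h_{xx}/r=h_{yy}/h-2h_y^2/h^2$. Hence (22) is the second equation (3).

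5°. *The case $b=0$.* Inequalities (16) are strict and so persist for small $b$. As $b\to0$, we have $\gamma_j/\varepsilon\to-2\eta_j/|k_0-\kappa_j|^2$, and the functions (17) converge locally uniformly with all derivatives. Item 1° and formula (21) remain valid in the limit. The limit is therefore a smooth solution for $b=0$. This completes the proof.

### 5.3. Interaction of the solitons

Let $t\to\pm\infty$ with $\zeta_j$ fixed. Every other $\zeta_l$ tends to $+\infty$ or $-\infty$. Keeping the dominant terms in (21), we find
$$|u|\to r_0\left(\frac{\cosh\tilde\zeta_j+\cos\gamma_j}{\cosh\tilde\zeta_j+\cos\sigma_j}\right)^{3/2},\qquad \tilde\zeta_j=\zeta_j+\sum_{l:\ \zeta_l\to+\infty}\ln A_{jl}.$$
This is a hump above the level $r_0$, since $\cos\gamma_j-\cos\sigma_j=2\sin\theta_j^+\sin\theta_j^->0$.

The solution thus describes $N$ pulses with the distinct velocities $2n_0(k_0-\xi_j)$, which regain their shapes after colliding. For $N\ge2$ it satisfies none of the constraints (2).

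*Example 2.* For the equation $iu_t+(|u|^{-4/3}u)_{xx}=0$, take $r_0=1$ and $k_0=0$. Then $\xi_j=-\eta_j/\sqrt3$ and $\sigma_j=2\pi/3$. With $\varpi=e^{-2\pi i/3}$, the two-soliton solution is
$$u=\left(\frac{1+e^{\zeta_1}+e^{\zeta_2}+A_{12}e^{\zeta_1+\zeta_2}}{1+\varpi e^{\zeta_1}+\varpi e^{\zeta_2}+\varpi^2A_{12}e^{\zeta_1+\zeta_2}}\right)^3,\qquad x=y-\sum_{j=1}^2\frac3{2\eta_j}\frac{\partial\ln\tau[0]}{\partial\zeta_j}.$$
Here $\tau[0]$ is the numerator of the fraction, and $A_{12}=(\eta_1-\eta_2)^2/(\eta_1^2+\eta_1\eta_2+\eta_2^2)$.

*Remark 4.* In the variables $(y,t)$, the functions $U_\pm=-\ln h\pm\varphi/\sqrt3$ satisfy
$$\mp\sqrt3\,(U_\pm)_t=(U_\pm)_{yy}+(U_\mp)_y^2-g.$$
This is a modified Boussinesq system with exponential terms, of the type listed in [9]. Li and Liu [13] combined a reciprocal transformation with Darboux transformations in a similar way for the Geng–Xue equation, which corresponds to a negative Boussinesq flow.

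*Remark 5.* For Eq. (14) we have $fh'<0$. By (11), short-wave perturbations grow, as they do for the classical Boussinesq equation. We make no claim about the stability of solutions (17).

## 6. Brief conclusion

The closed-form solutions of Eq. (1) have been extended beyond amplitudes that are constant along straight lines. For every dispersion, the potentials (7) admit the accelerating waves (8). For non-exceptional dispersions, these waves and those of [3] exhaust the solutions with a rigidly moving profile. For exceptional dispersions, the remaining solutions are characterized by (6), (9) and (10), but we have not listed them explicitly.

The asymptotically integrable equations with $fh'\ne0$ are exactly the families (I) and (II), and both have Lax pairs. Every equation of family (II) has smooth solutions in elementary functions that describe the collision of any number of solitons.

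## Appendix. Necessity of conditions (I) and (II)

Suppose that Eq. (1) is asymptotically integrable, and put
$$P=h'+f,\qquad \delta=h'-f=rf',\qquad \sigma=-hg'.$$
Relation (11) takes the form
$$(\omega-Pvk)^2=fh'k^4+(\sigma+\delta h'v^2)k^2.\tag{A1}$$
A conservation law $k_t+\omega_x=0$ of system (12) is equivalent to
$$\omega_r=2h'vk_r+(f'v^2-g')k_v,\qquad \omega_v=hk_r+2fvk_v.\tag{A2}$$
Cross-differentiation of (A2) gives two facts.

- If $\rho(r)$ is a conserved density, then $\rho'=\alpha h$ with $\alpha$ constant, and the flux is $\alpha h^2v+\mathrm{const}$.
- If $K(r)v$ is a conserved density, then $hK''=(3h'-2f)K'$, that is, $r^2h^{-3}K'$ is constant.

1°. *The first two densities.* By (A2), $\omega_{-2}$ is a constant $\nu$, and (A1) gives $\nu^2=fh'k_{-1}^4\neq0$. After rescaling $\lambda$, we may assume $k_{-1}=\rho=|fh'|^{-1/4}$. Thus $\rho'=\alpha h$ and $\omega_{-1}=\alpha h^2v+\mathrm{const}$.

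From (A1), $\omega=\nu k^2/\rho^2+Pvk+O(1)$. Comparing coefficients of $\lambda$ gives
$$2\nu k_0=Kv+\mathrm{const}\cdot\rho,\qquad K=\alpha\rho h^2-P\rho^2.$$
Hence $Kv$ is a conserved density.

2°. *Determination of $f$.* Put
$$\mathcal D=\frac\rho h\frac d{dr},\qquad \xi=\mathcal D\ln r=\frac\rho{rh},\qquad \eta=\mathcal D\ln h=\frac{\rho h'}{h^2}\ne0,\qquad e=\xi-\eta.$$
Using $\mathcal D\ln\rho=\alpha$ and $\xi\eta=\pm\rho^{-2}h^{-4}$, we obtain
$$\mathcal D\xi=\xi(\alpha-\xi-\eta),\qquad \mathcal D\eta=\eta(\xi-3\alpha-3\eta),\qquad \mathcal De=(\xi+3\eta)(\alpha-e).$$
Since $K=\rho h^2(\alpha-\xi-\eta)$, it follows that
$$K'=h^3J,\qquad J=\alpha^2-2\alpha\xi+4\alpha\eta+e^2.$$
The constancy of $r^2J$ now reads
$$0=\mathcal DJ+2\xi J=6\eta\,(e-\alpha)(2\alpha-e).$$
By continuity, there are two cases.

- If $e\equiv\alpha$, then $\mathcal D\ln(\rho f)=\alpha-e=0$, so $\rho$ is proportional to $1/f$. The relation $\rho'=\alpha rf$ gives $f^{-2}=A+Br^2$. Here $A\ne0$, because $h'=Af^3$.
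- If $e\equiv2\alpha\neq0$, then $\mathcal De=0$ forces $\xi+3\eta=0$. This means $f=-3h'$, so $f=Cr^{-4/3}$.

3°. *A compatibility condition for $g$.* Let a dot denote $h\,\partial/\partial r$. Put
$$s=\frac\omega k-Pv,\qquad D=fh'k^2,\qquad n=\frac{h(fh')'}{fh'},$$
$$\Gamma=2D+\sigma,\qquad E=4D+3\sigma,\qquad G=\tfrac12(\dot\sigma+nD).$$
By (A1), $s^2=D+\sigma+\delta h'v^2$. We multiply equations (A2) by $2sDh/k$ and $2sD/k$ respectively, and use this relation to eliminate the derivatives of $s$. Modulo $v^2$, the result is
$$\begin{aligned}(\Gamma-\delta sv)(\dot D-nD)-\sigma sD_v&=-2D(G+\dot Psv),\\ -s(\dot D-nD)+(\Gamma+\delta sv)D_v&=-2D(Ps+\delta h'v).\end{aligned}$$
The determinant of this linear system is $DE$ modulo $v^2$. Solving it gives
$$\dot D=W-svY+O(v^2),\qquad D_v=-sZ+O(v),$$
where $Z$, $W$ and $Y$ are the following functions of $r$ and $D$:
$$Z=\frac{2(G+P\Gamma)}E,\qquad W=(n+2P)D-\Gamma Z,\qquad Y=\frac{2(\dot P\Gamma+\delta G+\delta h'\sigma)}E.$$

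At $v=0$ we have $2s\dot s=\dot\sigma+W=2s^2(Z-P)$. Equating the mixed derivatives of $D$ at $v=0$ therefore gives
$$Y+ZW_D=Z(Z-P)+\dot Z+WZ_D,$$
where $\dot Z$ is taken at fixed $D$. Substituting $W$, we arrive at
$$\dot Z+3Z^2-PZ-(n+2P)(Z-DZ_D)=Y.\tag{A3}$$
For each $r$, this relation is rational in $D$. The series $D$ begins with a nonzero multiple of $\lambda^2$, so it is not a root of any nonzero polynomial with coefficients independent of $\lambda$. Hence (A3) holds identically in $D$.

4°. *Determination of $g$.* Write
$$Z=z_0+\frac{z_1}E,\qquad z_0=P+\frac n4,\qquad z_1=\dot\sigma+(2P-3z_0)\sigma.$$
Then
$$\dot Z=\dot z_0+\frac{\dot z_1}E-\frac{3\dot\sigma z_1}{E^2},\qquad Z-DZ_D=z_0+\frac{2z_1}E-\frac{3\sigma z_1}{E^2}.$$
The function $Y$ has at most a simple pole at $E=0$. The coefficient of $E^{-2}$ in (A3) thus gives
$$\sigma z_0z_1=0.$$

Let $f^{-2}=A+Br^2$. Then $n=4\delta$ and $z_0=2h'\neq0$, so $\sigma[\dot\sigma+(2f-4h')\sigma]=0$. This says that $(\sigma r^2h^{-4})^2$ is constant. By continuity $\sigma=-ah^4/r^2$, that is, $g'=arf^3$. This is case (I).

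Let $f=Cr^{-4/3}$. Then
$$h'=-\tfrac13f,\qquad P=\tfrac23f,\qquad \delta=-\tfrac43f,\qquad n=-\tfrac83f,\qquad z_0=0.$$
With $\Theta=r\,d/dr$, the dot equals $f\Theta$, and
$$z_1=f\bigl(\Theta+\tfrac43\bigr)\sigma,\qquad EY=-\tfrac43f^2\bigl(\Theta+\tfrac23\bigr)\sigma.$$
The coefficient of $E^{-1}$ in (A3) gives $\dot z_1+3Pz_1=EY$, which is
$$\bigl(\Theta+\tfrac23\bigr)\bigl(\Theta+\tfrac83\bigr)\sigma=0.$$
Hence $\sigma$ is a linear combination of $r^{-2/3}$ and $r^{-8/3}$. Integrating $g'=-\sigma/h$ gives $g=ar^{2/3}+br^{-4/3}+c$. This is case (II), and the proof is complete.
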